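\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,graphicx,stmaryrd}

\newtheorem{thrm}{Theorem}[subsection]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{corr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{nttn}[thrm]{Notation}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand\atoms{\mathbb A}
\newcommand\supp{\mathit{supp}}
\newcommand\act{{\cdot}}
\newcommand\sm{{\mapsto}}
\newcommand\ms{{\mapsfrom}}
\newcommand\ssm{{:=}}
\newcommand\app{\bullet}
\newcommand\ppa{\multimap}
\newcommand\prg{\partial}
\newcommand\tlam{\boldsymbol\lambda}
\newcommand\new{\reflectbox{$\mathsf N$}}
\newcommand\den[1]{\llbracket #1\rrbracket}
\newcommand\freshcap[1]{{\textstyle\bigcap^{\# #1}}}
\newcommand\deffont[1]{\textbf{#1}}

\begin{document}
\begin{frontmatter}
\title{A short proof of completeness for the nominal lattice and topological semantics of the untyped $\lambda$-calculus, with a corrected duality}
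\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gabbay and Gabbay's completeness theorem for the untyped $\lambda$-calculus, using a canonical model of predicates that persist under substitution.
Their duality theorem fails as printed.
We correct it, and derive the corrected theorem and topological completeness from the classical prime filter theorem.
\end{abstract}

\begin{keyword}
Lambda-calculus, nominal sets, completeness, distributive lattices, spectral spaces
\end{keyword}
\end{frontmatter}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In this paper we give a short proof of the theorem of Gabbay and Gabbay that the untyped $\lambda$-calculus is sound and complete for their nominal lattice semantics \cite[Theorem~11.9.5]{GG}, and we derive its topological form.

There are three steps:
\begin{itemize}
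\item
For each theory of $\beta$-reduction and $\eta$-expansion we construct a lattice, satisfying all the axioms of \cite{GG}, whose inequalities between $\lambda$-terms are exactly the reductions of the theory.
This alone proves completeness (Theorem~\ref{thrm.completeness}).
\item
We represent that lattice by the compact open sets of a nominal spectral space (Corollary~\ref{corr.top.completeness}).
\item
We extend the representation to a duality of categories (Theorem~\ref{thrm.duality}).
\end{itemize}
We take definitions from \cite{GG}, but these three steps use none of its results.

\subsection{What is proved, and what had to change}

\begin{enumerate}
\item
The completeness theorem is proved in full: for every set of reduction axioms, open or closed, and every infinite set of atoms.
Soundness is for \emph{replete} lattices, as in the original proof.
Remark~\ref{rmrk.replete} shows that this hypothesis is needed.
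\item
We do not prove the duality theorem as printed \cite[Theorem~9.6.6]{GG}, because it is false.
The compact open sets of a nominal spectral space always satisfy
\[
\forall a.(x\vee y)=(\forall a.x)\vee(\forall a.y),
\]
and the lattice axioms do not imply this law (Appendix~\ref{subsect.necessary}).
We prove duality for exactly the lattices that satisfy it.
\item
The printed definition of a space has two clauses about support which together rule out completeness, so one of them must be relaxed (Appendix~\ref{subsect.unsupported}).
We work with small-supported points and filters; the canonical model of \cite{GG} also has small-supported points.
The Appendix proves topological completeness under the other relaxation too, for countably many atoms.
\end{enumerate}

\subsection{Where the savings come from}

\begin{enumerate}
\item
In \cite[Section~11]{GG} substitution acts on sets of terms, where it is constructed as a left adjoint.
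Its axioms, and its interaction with each connective, need separate arguments.
The lattice is then extracted from a topology on those sets.

We build the lattice directly, from functions that take a substitution as their argument.
Substitution acts by precomposition, so its laws reduce to associativity.
No filters or topology are involved.
\item
Our functions persist under substitution, so $\forall a$ can be evaluated at a single fresh atom (Lemma~\ref{lemm.one.atom}).
This one fact computes the denotation of $\lambda$ and also gives the law displayed above.
\item
In \cite{GG} points are grown by a transfinite induction.
Given the displayed law, we can instead \emph{shrink} an ordinary prime filter to a point in one step (Proposition~\ref{prop.separation}).
After that the classical arguments apply.
\end{enumerate}

\subsection{Map of the paper}

Section~\ref{sect.background} collects the definitions.
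Section~\ref{sect.completeness} proves soundness and completeness, and a reader who wants only that theorem can stop there.
Section~\ref{sect.duality} treats spaces and duality.
Section~\ref{sect.conclusions} discusses earlier work.
The Appendix justifies the changes listed above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sect.background}

\subsection{Nominal sets}

\begin{defn}
Let $\atoms$ be an infinite set of \deffont{atoms}.
Different letters $a,b,c$ stand for different atoms.
A set is \deffont{small} when its cardinality is less than that of $\atoms$.
A \deffont{permutation} is a bijection of $\atoms$ that moves finitely many atoms, such as the swapping $(a\ b)$.

Suppose permutations act on a set containing $x$.
Then $S\subseteq\atoms$ \deffont{supports} $x$ when every permutation fixing $S$ pointwise fixes $x$.
The set is \deffont{nominal} when each element has a small support.
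Subsets carry the pointwise action.
A function or relation is \deffont{equivariant} when it commutes with the action.

Write $a\#x$, and call $x$ \deffont{$a$-fresh}, when some small support of $x$ omits $a$.
Write $\supp(x)$ for the set of the remaining atoms.
Write $\new b.\Phi(b)$ when $\Phi(b)$ fails only on a small set of atoms.
\end{defn}

We use the basic facts of \cite{GP,Pitts} without comment.
If $a,b\#x$ then $(a\ b)\act x=x$, because $(a\ b)=(a\ c)(b\ c)(a\ c)$ and we can choose $c$ outside both supports.
Since permutations are products of swappings, $\supp(x)$ is therefore the least small support of a small-supported $x$.
An equivariant function cannot enlarge support, and whatever is uniquely specified from equivariant data is equivariant.

\subsection{Models}

\begin{defn}
\label{defn.sigma}
Suppose $U$ is a nominal set with an equivariant injection $\atoms\to U$, which we leave implicit, and an equivariant operation $U\times\atoms\times U\to U$ written $v[a\sm u]$.
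A \deffont{$\sigma$-algebra over $U$} is a nominal set $X$ with an equivariant operation $X\times\atoms\times U\to X$, written in the same way, such that:
\[
\begin{array}{l@{\qquad}r@{\ }l@{\qquad}l}
(\sigma\mathrm{id}) & x[a\sm a]&=x\\
(\sigma\#) & x[a\sm u]&=x & \text{if }a\#x\\
(\sigma\alpha) & x[a\sm u]&=((b\ a)\act x)[b\sm u] & \text{if }b\#x\\
(\sigma\sigma) & x[a\sm u][b\sm v]&=x[b\sm v][a\sm u[b\sm v]] & \text{if }a\#v
\end{array}
\]
Call $U$ \deffont{termlike} when it is a $\sigma$-algebra over itself and $a[a\sm u]=u$.
\end{defn}

\begin{defn}
\label{defn.model}
A \deffont{model} is a nominal set $D$ with an order $\leq$, binary operations $\app$ and $\ppa$, and a map $\prg:D^\prg\to D$ from a termlike $\sigma$-algebra, all equivariant, such that:
\begin{enumerate}
\item[(M1)]
$D$ is a bounded distributive lattice.
There is a greatest $a$-fresh element $\forall a.x$ below each $x$.
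If $a\#x$ then $x\vee\forall a.y=\forall a.(x\vee y)$.
\item[(M2)]
$\app$ preserves $\bot$ and $\vee$ in each argument, and $x\app y\leq z$ if and only if $x\leq y\ppa z$.
\item[(M3)]
$D$ is a $\sigma$-algebra over $D^\prg$.
The map $[a\sm u]$ commutes with $\wedge$, $\vee$, $\app$, and $\prg b\ppa(-)$, and it commutes with $\forall b$ when $b\#u$.
\item[(M4)]
$(\prg v)[a\sm u]=\prg(v[a\sm u])$.
\item[(M5)]
The cardinality of $D$ is at most that of $\atoms$.
\end{enumerate}
Write $\tlam a.x$ for $\forall a.(\prg a\ppa x)$.
Call $D$ \deffont{replete} when the image of $\prg$ is closed under $\app$ and every $\tlam a$.
Call $D$ \deffont{additive} when every $\forall a$ preserves $\vee$.
\end{defn}

\begin{lemm}
\label{lemm.basic}
In any model:
\begin{enumerate}
\item
$\forall b_1.\cdots\forall b_n.x$ is the greatest element below $x$ for which all the $b_i$ are fresh.
Each $\forall a$ preserves $\wedge$ and fixes the $a$-fresh elements.
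\item
If $b\#x$ then $\forall a.x=\forall b.(b\ a)\act x$ and $x[a\sm b]=(b\ a)\act x$.
\item
$\forall a.x\leq x[a\sm u]$.
\item
If $a\#y$ then $\forall a.(y\ppa x)\leq y\ppa\forall a.x$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part~1 follows from the universal property, since $\forall$ and $\wedge$ are equivariant.
For part~2, $(b\ a)$ fixes $\forall a.x$, and the second equation is $(\sigma\alpha)$ followed by $(\sigma\mathrm{id})$.
For part~3, apply $[a\sm u]$ to $\forall a.x\leq x$.
For part~4, $(\forall a.(y\ppa x))\app y$ is $a$-fresh and below $x$, so it is below $\forall a.x$.
\end{proof}

\begin{rmrk}
Models are precisely the objects of the category $\mathsf{inDi}\forall_\bullet$ of \cite[Subsection~9.1]{GG}.
The axioms listed there make $\app$ and $y\ppa(-)$ monotone and give them a unit and a counit, so they imply (M2).
Conversely, the axioms we have left out follow from ours.
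The unit, the counit, $({\app}{\wedge})$, $({\ppa}{\wedge})$, and $({\ppa}{\vee})$ come from (M2).
Axiom $({\app}\forall)$ says that $(\forall a.x)\app y\leq\forall a.(x\app y)$ when $a\#y$, and holds because the left side is $a$-fresh and below $x\app y$.
Axiom $({\ppa}\forall)$ is Lemma~\ref{lemm.basic}(4).
\end{rmrk}

\subsection{The $\lambda$-calculus and its denotation}

Let $\Lambda$ be the set of terms $s::=a\mid ss\mid\lambda a.s$, up to $\alpha$-equivalence.
With capture-avoiding substitution $s[a\ssm t]$ it is a termlike $\sigma$-algebra, and $\supp(s)$ is the finite set of atoms free in $s$.

\begin{defn}
A \deffont{reduction theory} is an equivariant preorder $\to$ on $\Lambda$ such that:
\begin{enumerate}
\item
If $s\to s'$ and $t\to t'$ then $st\to s't'$, $\lambda a.s\to\lambda a.s'$, and $s[a\ssm u]\to s'[a\ssm u]$.
\item
$(\lambda a.s)t\to s[a\ssm t]$ \quad($\beta$-reduction).
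\item
If $a\#s$ then $s\to\lambda a.(sa)$ \quad($\eta$-expansion).
\end{enumerate}
For $\mathcal T\subseteq\Lambda\times\Lambda$, write $\mathcal T\vdash s\to t$ when $(s,t)$ is in the least reduction theory containing $\mathcal T$.
\end{defn}

\begin{defn}
The \deffont{denotation} of terms in a model $D$ is given by
\[
\den a=\prg a,\qquad \den{st}=\den s\app\den t,\qquad \den{\lambda a.s}=\tlam a.\den s .
\]
It is equivariant, and respects $\alpha$-equivalence by Lemma~\ref{lemm.basic}(2).
Call $D$ a \deffont{model of $\mathcal T$} when $\den s\leq\den t$ for all $(s,t)\in\mathcal T$.
Write $\mathcal T\vDash s\leq t$ when $\den s\leq\den t$ in every replete model of $\mathcal T$.
\end{defn}

\begin{rmrk}
\label{rmrk.replete}
In \cite{GG} repleteness is absent from the definition of $\vDash$, but is assumed in the first line of the soundness proof (Theorem~10.4.7).
It is needed.
Take the two-element Boolean algebra with trivial actions, $D^\prg=\atoms$, and $\prg a=\bot$, and let $\app$ and $\ppa$ be conjunction and implication.
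Then $(\lambda a.b)(\lambda c.c)$ denotes $\top$ and its reduct $b$ denotes $\bot$.

For the completeness direction, restricting to replete models only strengthens the result.
\end{rmrk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soundness and completeness}
\label{sect.completeness}

\subsection{Soundness}

This argument is essentially the one in \cite{GG}.

\begin{prop}
\label{prop.soundness}
In a replete model the relation $\den s\leq\den t$ is a reduction theory.
\end{prop}
\begin{proof}
Given $t$, repleteness provides $u\in D^\prg$ with $\prg u=\den t$.
Then
\begin{equation}
\label{eq.subst}
\den s[a\sm u]=\den{s[a\ssm t]}
\end{equation}
by induction on $s$.
For atoms use (M4).
For applications and abstractions use (M3), choosing the bound atom fresh for $a$, $t$, and $u$.

The relation is an equivariant preorder.
It is closed under application, abstraction, and substitution by \eqref{eq.subst} and monotonicity of the operations.

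From $\tlam a.x\leq\prg a\ppa x$ we get $(\tlam a.x)\app\prg a\leq x$.
Applying $[a\sm u]$, which fixes $\tlam a.x$, gives $(\tlam a.x)\app\prg u\leq x[a\sm u]$.
With \eqref{eq.subst} this is $\beta$-reduction.

Finally $x\leq\prg a\ppa(x\app\prg a)$, so if $a\#x$ then $x\leq\tlam a.(x\app\prg a)$.
This is $\eta$-expansion.
\end{proof}

\subsection{Persistent predicates}

For the rest of this section fix a reduction theory $\Pi$, and write it as $\to$.

\begin{nttn}
A \deffont{substitution} is any function $\rho:\atoms\to\Lambda$.
Write $s\rho$ for its simultaneous capture-avoiding action on $s$, and put $(\rho\theta)(a)=\rho(a)\theta$.
Then $(s\rho)\theta=s(\rho\theta)$, and substitutions form a monoid whose unit we call $\iota$.
Write $\rho^a_t$ for $\rho$ altered to send $a$ to $t$.
Permutations are substitutions, and $s[a\ssm t]=s\iota^a_t$.
\end{nttn}

On finitely many atoms, any substitution acts as a permutation followed by finitely many single substitutions.
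So $s\to t$ implies $s\rho\to t\rho$.

\begin{defn}
\label{defn.predicate}
A \deffont{predicate} is a function $X$ from substitutions to sets of terms such that:
\begin{enumerate}
\item[(P1)]
$X(\rho)$ depends only on the restriction of $\rho$ to some finite $S\subseteq\atoms$.
Call any such $S$ a \deffont{base} of $X$.
\item[(P2)]
If $r\in X(\rho)$ and $r'\to r\theta$ then $r'\in X(\rho\theta)$.
\end{enumerate}
Under pointwise inclusion predicates form a bounded distributive lattice, with pointwise meets and joins.
Define also:
\[
\boxed{
\begin{array}{r@{\ }l}
(\prg s)(\rho)&=\{r\mid r\to s\rho\}\\[.5ex]
X[\theta](\rho)&=X(\theta\rho)\\[.5ex]
(X\app Y)(\rho)&=\{r\mid r\to r_1r_2\text{ for some }r_1\in X(\rho),\ r_2\in Y(\rho)\}\\[.5ex]
(Y\ppa X)(\rho)&=\{r\mid (r\theta)\,t\in X(\rho\theta)\text{ for all }\theta\text{ and all }t\in Y(\rho\theta)\}\\[.5ex]
(\forall a.X)(\rho)&=\bigcap_{t\in\Lambda}X(\rho^a_t)
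\end{array}}
\]
Put $\pi\act X=X[\pi]$ and $X[a\sm u]=X[\iota^a_u]$.
\end{defn}

The key observation is that one fresh atom decides the intersection in the last line:

\begin{lemm}
\label{lemm.one.atom}
Suppose $X$ is a predicate with base $S$, and $c$ is fresh for $r$ and for the terms in $\rho(S)$.
If $r\in X(\rho^a_c)$ and $r'\to r\theta$ then $r'\in(\forall a.X)(\rho\theta)$.
In particular,
\[
r\in(\forall a.X)(\rho)\quad\text{if and only if}\quad r\in X(\rho^a_c).
\]
\end{lemm}
\begin{proof}
Given $t$, put $\theta'=\theta^c_t$.
Then $r\theta'=r\theta$, and $\rho^a_c\theta'$ agrees with $(\rho\theta)^a_t$ on $S$.
So $r'\in X((\rho\theta)^a_t)$ by (P2) and (P1).
For the last claim take $\theta=\iota$ and $r'=r$; the other implication is trivial.
\end{proof}

\begin{prop}
\label{prop.predicates}
Predicates are closed under the operations of Definition~\ref{defn.predicate}.
With $\Lambda$ as the termlike $\sigma$-algebra they satisfy (M1) to (M4), and each $\forall a$ preserves $\vee$.
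\end{prop}
\begin{proof}
\emph{Closure.}\quad
Let $S$ be a base of both $X$ and $Y$.
The five displayed functions have as bases, in order: $\supp(s)$, the atoms free in $\theta(S)$, $S$, $S$, and $S\setminus\{a\}$.
Condition (P2) holds for $\prg s$ and $X\app Y$ because substitutions preserve $\to$, for $X[\theta]$ by associativity, and for $\forall a.X$ by Lemma~\ref{lemm.one.atom}.
For $\ppa$, suppose $r\in(Y\ppa X)(\rho)$, $r'\to r\theta$, and $t\in Y(\rho\theta\theta')$.
Then $(r'\theta')\,t\to(r\theta\theta')\,t\in X(\rho\theta\theta')$, so $(r'\theta')\,t\in X(\rho\theta\theta')$.

\emph{Freshness.}\quad
We have $X[\iota]=X$ and $X[\theta][\theta']=X[\theta\theta']$, and $X[\theta]$ depends only on the restriction of $\theta$ to a base of $X$.
So $\pi\act X$ is a permutation action, and every base is a support.
Conversely, suppose $a\#X$, and take a base $S$ and $b\notin S$.
Then $X=(b\ a)\act X$ has the base $(b\ a)\act S$, which omits $a$.
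Thus $a\#X$ exactly when some base of $X$ omits $a$.

\emph{(M3) and (M4).}\quad
Each axiom of Definition~\ref{defn.sigma} has the form $X[\theta]=X[\theta']$.
For $(\sigma\mathrm{id})$ and $(\sigma\sigma)$ the two substitutions are equal.
For $(\sigma\#)$ and $(\sigma\alpha)$ they differ only at the atom assumed fresh for $X$, so they agree on a base.

By associativity $(\prg s)[\theta]=\prg(s\theta)$, and $[\theta]$ commutes with $\wedge$, $\vee$, $\app$, and $\ppa$.
In particular these operations and the order are equivariant.
If $b\#u$ then $(\forall b.X)[a\sm u]$ and $\forall b.(X[a\sm u])$ both send $\rho$ to $\bigcap_t X((\rho^a_{u\rho})^b_t)$.

\emph{(M1).}\quad
$\forall a.X$ is $a$-fresh, and taking $t=\rho(a)$ shows that it is below $X$.
If $a\#Y$ and $Y\leq X$ then $Y(\rho)=Y(\rho^a_t)\subseteq X(\rho^a_t)$ for every $t$, so $Y\leq\forall a.X$.
Lemma~\ref{lemm.one.atom}, used with a common base of $X$ and $Y$, gives $\forall a.(X\vee Y)=(\forall a.X)\vee(\forall a.Y)$.
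The equation in (M1) is a special case.

\emph{(M2).}\quad
Clearly $\app$ preserves finite unions in each argument.
By (P2), $X\app Y\leq Z$ says that $rt\in Z(\rho)$ for all $\rho$, all $r\in X(\rho)$, and all $t\in Y(\rho)$.
Since $r\in X(\rho)$ implies $r\theta\in X(\rho\theta)$, this is equivalent to $X\leq Y\ppa Z$.
\end{proof}

\subsection{The canonical model}

\begin{defn}
Let $D_\Pi$ be the least set of predicates that contains $\top$, $\bot$, and every $\prg s$, and is closed under $\wedge$, $\vee$, $\app$, $\ppa$, and every $\forall a$, $\pi\act(-)$, and $[a\sm u]$.
\end{defn}

There are at most $|\atoms|$ generators and finitary operations here, so $D_\Pi$ satisfies (M5).
By Proposition~\ref{prop.predicates} it is an additive model.

\begin{prop}
\label{prop.truth}
$\prg s\app\prg t=\prg(st)$ and $\tlam a.\prg s=\prg(\lambda a.s)$.

As a corollary $D_\Pi$ is replete, and $\den s\leq\den t$ in $D_\Pi$ if and only if $s\to t$.
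\end{prop}
\begin{proof}
The first equation holds because $\to$ is a preorder closed under application.
For the second, note first that
\[
r\in(\prg a\ppa\prg s)(\rho)\quad\text{if and only if}\quad r\,\rho(a)\to s\rho .
\]
From left to right take $\theta=\iota$ and $t=\rho(a)$.
From right to left, $t\to\rho(a)\theta$ gives $(r\theta)\,t\to(r\,\rho(a))\theta\to s\rho\theta$.

Now fix $r$ and $\rho$, and choose $c$ as in Lemma~\ref{lemm.one.atom} for the base $\supp(s)\cup\{a\}$.
Put $s'=s\rho^a_c$, so that $(\lambda a.s)\rho=\lambda c.s'$.
Then
\[
r\in(\tlam a.\prg s)(\rho)
\quad\Leftrightarrow\quad rc\to s'
\quad\Leftrightarrow\quad r\to\lambda c.s' .
\]
The first step is Lemma~\ref{lemm.one.atom} and the note above.
For the second, $rc\to s'$ gives $r\to\lambda c.(rc)\to\lambda c.s'$ by $\eta$-expansion, and $r\to\lambda c.s'$ gives $rc\to(\lambda c.s')c\to s'$ by $\beta$-reduction.

So $D_\Pi$ is replete, and $\den s=\prg s$ by induction.
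If $s\to t$ then $s\rho\to t\rho$ for all $\rho$, so $\prg s\leq\prg t$.
If $\prg s\leq\prg t$ then $s\in(\prg s)(\iota)\subseteq(\prg t)(\iota)$, so $s\to t$.
\end{proof}

\begin{thrm}[Soundness and completeness]
\label{thrm.completeness}
For every $\mathcal T\subseteq\Lambda\times\Lambda$,
\[
\boxed{\ \mathcal T\vdash s\to t\quad\text{if and only if}\quad\mathcal T\vDash s\leq t.\ }
\]
\end{thrm}
\begin{proof}
From left to right use Proposition~\ref{prop.soundness}.
For the converse, let $\Pi$ be the least reduction theory containing $\mathcal T$.
By Proposition~\ref{prop.truth} $D_\Pi$ is a replete model of $\mathcal T$, in which $\den s\leq\den t$ implies $\mathcal T\vdash s\to t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representation and duality}
\label{sect.duality}

\emph{Filter}, \emph{ideal}, and \emph{prime} have their ordinary lattice-theoretic meanings.
Filters and ideals are nonempty, and prime filters are proper.
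The definition of a filter $p$ in \cite{GG} includes a further condition, which we keep separate:
\begin{equation}
\tag{N}
\new b.\ (b\ a)\act x\in p\quad\text{implies}\quad\forall a.x\in p .
\end{equation}

\subsection{Nominal spectral spaces}

\begin{defn}
\label{defn.space}
A \deffont{space} $T$ has a nominal set $|T|$ of points, a termlike $\sigma$-algebra $T^\prg$, and the following equivariant structure:
\begin{itemize}
\item
An operation $p[u\ms a]$ on points, for $u\in T^\prg$, called the \deffont{amgis-action}.
If $a\#v$ then $p[v\ms b][u\ms a]=p[u[b\sm v]\ms a][v\ms b]$.
\item
An operation sending points $p,q$ to a small-supported set of points $p\circ q$.
\item
A family of small-supported sets of points, the \deffont{open sets}, closed under finite intersections and under unions of small-supported families.
\end{itemize}
An open set is \deffont{compact} when each small-supported family of open sets covering it has a finite subfamily covering it.
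Write $G(T)$ for the set of compact open sets, and $p^*=\{X\in G(T)\mid p\in X\}$.
For sets of points define:
\[
\begin{array}{r@{\ }l@{\qquad}r@{\ }l}
X[a\sm u]&=\{p\mid p[u\ms a]\in X\}
&
X\app Y&=\bigcup\{p\circ q\mid p\in X,\ q\in Y\}
\\[.5ex]
\freshcap aX&=\bigcap_{u\in T^\prg}X[a\sm u]
&
Y\ppa X&=\{p\mid p\circ q\subseteq X\text{ for all }q\in Y\}
\end{array}
\]
A filter of open sets is \deffont{completely prime} when it meets every small-supported family of open sets whose union it contains.
\end{defn}

\begin{defn}
\label{defn.spectral}
A \deffont{nominal spectral space} is a space $T$ with an equivariant map $\prg:T^\prg\to G(T)$ such that:
\begin{enumerate}
\item[(S1)]
$G(T)$ contains $|T|$ and is closed under $\cap$ and the four operations above.
Each open set is the union of a small-supported subfamily of $G(T)$.
\item[(S2)]
$G(T)$ is a $\sigma$-algebra satisfying (M4) and (M5), in which $[a\sm u]$ commutes with $\app$ and $\prg b\ppa(-)$.
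\item[(S3)]
Each $p^*$ satisfies (N), reading $\forall a$ as $\freshcap a$.
\item[(S4)]
Each small-supported completely prime filter of open sets, whose compact members satisfy (N), is the set of open neighbourhoods of exactly one point.
\end{enumerate}
\end{defn}

\begin{rmrk}
\label{rmrk.compare}
These are the nominal spectral spaces with $\circ$ of \cite[Definition~9.2.9]{GG}: (S1) and (S2) are coherence and impredicativity, and (S3) and (S4) are sobriety.
We note one change and two choices of reading.
\begin{itemize}
\item
We ask points, and the filters in (S4), to have small support.
Appendix~\ref{subsect.unsupported} explains why.
\item
Two formulas for $X[a\sm u]$ appear in \cite{GG}.
Ours is from its Definition~9.6.1.
Its Definition~3.4.1 has $\{p\mid\new c.\ p[u\ms c]\in(c\ a)\act X\}$.
In our spaces the two agree on $G(T)$, by $(\sigma\alpha)$.
\item
In (S4) we impose (N) on compact open sets, since only these are guaranteed to have a quantifier.
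This is how sobriety is used in \cite[Corollary~7.9.6]{GG}.
\end{itemize}
\end{rmrk}

\begin{lemm}
\label{lemm.sober}
Given (S1), conditions (S3) and (S4) together say that $p\mapsto p^*$ is a bijection from $|T|$ to the small-supported prime filters of $G(T)$ that satisfy (N).
\end{lemm}
\begin{proof}
Finite unions of compact open sets are compact, so $G(T)$ is a lattice.
The compact members of a completely prime filter form a prime filter of $G(T)$, and by (S1) they determine it.

Conversely, take a prime filter $P$ of $G(T)$, and suppose a small-supported family $\mathcal V$ of open sets covers some $X\in P$.
The compact open sets contained in members of $\mathcal V$ form a small-supported cover of $X$.
By compactness and primeness one of them is in $P$.
So the open sets containing a member of $P$ form a completely prime filter.

These constructions are mutually inverse and equivariant, and they match the neighbourhood filter of $p$ with $p^*$.
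\end{proof}

\begin{lemm}
\label{lemm.G}
Suppose $T$ is a nominal spectral space.
Then $G(T)$ is an additive model in which $\forall a.X=\freshcap aX$.
Furthermore, if $a\#p$ then $p\in\forall a.X$ if and only if $p\in X$.
\end{lemm}
\begin{proof}
(M2) is immediate from Definition~\ref{defn.space}.
The map $[a\sm u]$ is an inverse image, so it preserves $\cap$ and $\cup$.

By $(\sigma\mathrm{id})$, $\freshcap aX\subseteq X$.
By $(\sigma\alpha)$, $\freshcap aX=\freshcap b(b\ a)\act X$ for $b\#X$, so it is $a$-fresh.
By $(\sigma\#)$ it contains every $a$-fresh compact open subset of $X$.
Therefore it is $\forall a.X$.

If $a\#p$ and $p\in X$ then $p\in(b\ a)\act X$ for every $b\#p$, so $p\in\forall a.X$ by (S3).
This proves the last claim.

We check the remaining equations at a point $p$, using Lemma~\ref{lemm.basic}(2) to rename the quantified atom to be fresh for $p$; the proof of that renaming law uses only the universal property of $\forall$.
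Membership in either $\forall a.(X\cup Y)$ or $(\forall a.X)\cup(\forall a.Y)$ then means $p\in X\cup Y$.
If $b\#u,p$ then $b\#p[u\ms a]$, so membership in either $(\forall b.X)[a\sm u]$ or $\forall b.(X[a\sm u])$ means $p[u\ms a]\in X$.
The other axioms are in (S2).
\end{proof}

\subsection{Shrinking prime filters}

For this subsection and the next, fix an additive model $D$.
We use the classical prime filter theorem \cite[Chapter~10]{DP}: \emph{in a distributive lattice, a filter disjoint from an ideal extends to a prime filter disjoint from that ideal.}

\begin{defn}
For $S\subseteq\atoms$, call a filter \deffont{$S$-generic} when it is closed under $\forall b$ for every $b\notin S$.
A \deffont{point} of $D$ is a prime filter that is $S$-generic for some small $S$.
\end{defn}

\begin{lemm}
\label{lemm.points}
A prime filter $p$ is a point if and only if it has small support and satisfies (N).
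\end{lemm}
\begin{proof}
Suppose $p$ is $S$-generic with $S$ small.
Take $b,c\notin S$ and $x\in p$.
Then $\forall b.\forall c.x$ is in $p$, is below $x$, and is fixed by $(b\ c)$, so $(b\ c)\act x\in p$.
Hence $S$ supports $p$.
For (N), choose $b\notin S$ with $b\#x$ and $(b\ a)\act x\in p$.
Then $\forall a.x=\forall b.(b\ a)\act x\in p$.

Conversely, if $a\#p$ and $x\in p$ then $(b\ a)\act x\in p$ for all $b\#p$.
So (N) makes $p$ a $\supp(p)$-generic filter.
\end{proof}

\begin{prop}
\label{prop.separation}
Suppose $S$ is small, $H$ is an $S$-generic filter, and $Z$ is an ideal disjoint from $H$.
Then some point contains $H$ and is disjoint from $Z$.

As a corollary, if $Z$ is an ideal and $x\notin Z$ then some point contains $x$ and is disjoint from $Z$.
\end{prop}
\begin{proof}
Take any prime filter $P\supseteq H$ disjoint from $Z$, and put
\[
p=\{x\mid \forall b_1.\cdots\forall b_n.x\in P\text{ whenever }n\geq0\text{ and }b_1,\dots,b_n\notin S\}.
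\]
By Lemma~\ref{lemm.basic}(1) $p$ is an $S$-generic filter, and $H\subseteq p\subseteq P$.
Suppose $x,y\notin p$.
Adding quantifiers only lowers an element, so a single list $\vec b$ has $\forall\vec b.x\notin P$ and $\forall\vec b.y\notin P$.
By additivity $\forall\vec b.(x\vee y)=(\forall\vec b.x)\vee(\forall\vec b.y)$, which is not in $P$.
So $p$ is prime.

For the corollary, $\{y\mid x\leq y\}$ is a $\supp(x)$-generic filter.
\end{proof}

In what follows we apply $\app$ elementwise to subsets of $D$.

\begin{lemm}
\label{lemm.witness}
Suppose $H$ is a filter, $r$ is a prime filter, and $H\app\{y\}\subseteq r$.
Then $H\app q\subseteq r$ for some point $q$ containing $y$.
The same holds with the arguments of $\app$ exchanged.
\end{lemm}
\begin{proof}
Let $Z=\{z\mid x\app z\notin r\text{ for some }x\in H\}$.
This contains $\bot$, is down-closed, and omits $y$.
It is closed under $\vee$, because $r$ is prime and
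\[
(x\wedge x')\app(z\vee z')\leq(x\app z)\vee(x'\app z').
\]
Proposition~\ref{prop.separation} gives a point containing $y$ and disjoint from $Z$.
The other case is symmetric.
\end{proof}

\subsection{The representation theorem}

\begin{defn}
Let $|F(D)|$ be the set of points of $D$, let $F(D)^\prg=D^\prg$, and put
\[
\widehat x=\{p\mid x\in p\},\qquad
p[u\ms a]=\{x\mid x[a\sm u]\in p\},\qquad
p\circ q=\{r\mid p\app q\subseteq r\},
\]
where $p$, $q$, and $r$ range over points.
A set of points is open when it has small support and is a union of sets $\widehat x$.
The map $\prg$ of $F(D)$ sends $u$ to $\widehat{\prg u}$.
\end{defn}

\begin{thrm}[Representation]
\label{thrm.representation}
$F(D)$ is a nominal spectral space, and $x\mapsto\widehat x$ is an equivariant bijection from $D$ to $GF(D)$ that preserves all the operations.
\end{thrm}
\begin{proof}
\emph{$F(D)$ is a space.}\quad
The construction is equivariant, and by Lemma~\ref{lemm.points} points have small support.
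Hence so does $p\circ q$.
If $p$ is an $S$-generic prime filter then by (M3) $p[u\ms a]$ is an $(S\cup\supp(u)\cup\{a\})$-generic prime filter.
The equation for the amgis-action unfolds to $(\sigma\sigma)$.
Points are prime filters, so $x\mapsto\widehat x$ preserves finite meets and joins, and the open sets have the required closure properties.

\emph{The map is a bijection onto $GF(D)$.}\quad
If $x\not\leq y$, Proposition~\ref{prop.separation} with $Z=\{z\mid z\leq y\}$ gives a point in $\widehat x\setminus\widehat y$.
So the map is injective.

Suppose $\mathcal V$ is a family of open sets covering $\widehat x$.
Let $Z$ be the ideal generated by those $z$ for which $\widehat z$ lies inside a member of $\mathcal V$.
Every point containing $x$ meets $Z$, so $x\in Z$ by Proposition~\ref{prop.separation}.
Thus finitely many members of $\mathcal V$ cover $\widehat x$.

Conversely, an open set $U$ is the union of the small-supported family $\{\widehat x\mid\widehat x\subseteq U\}$.
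If $U$ is compact then finitely many of these suffice, so $U$ has the form $\widehat x$.

\emph{Substitution and $\forall$.}\quad
By definition $\widehat x[a\sm u]=\widehat{x[a\sm u]}$.
So $\widehat{\forall a.x}\subseteq\freshcap a\widehat x$ by Lemma~\ref{lemm.basic}(3).
If $p\in\freshcap a\widehat x$ then $(b\ a)\act x=x[a\sm b]\in p$ for all $b\#x$, so $\forall a.x\in p$ by (N).

\emph{Application.}\quad
By definition $\widehat x\app\widehat y\subseteq\widehat{x\app y}$.
Suppose $x\app y\in r$.
Lemma~\ref{lemm.witness}, for the filter generated by $x$, gives a point $q\ni y$ with $\{x\}\app q\subseteq r$.
Its symmetric form then gives a point $p\ni x$ with $p\app q\subseteq r$.
So $r\in\widehat x\app\widehat y$.

\emph{The adjoint.}\quad
Since $(y\ppa x)\app y\leq x$ we have $\widehat{y\ppa x}\subseteq\widehat y\ppa\widehat x$.
Suppose $p$ is a point omitting $y\ppa x$, and choose a small $S\supseteq\supp(y)$ for which $p$ is $S$-generic.
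Then
\[
H=\{z\mid y\ppa z\in p\}
\]
is a filter by (M2), is $S$-generic by Lemma~\ref{lemm.basic}(4), and omits $x$.
Proposition~\ref{prop.separation} gives a point $r\supseteq H$ omitting $x$.
From $z\leq y\ppa(z\app y)$ we get $p\app\{y\}\subseteq H\subseteq r$, so by Lemma~\ref{lemm.witness} $r\in p\circ q$ for some $q\in\widehat y$.
Thus $p\notin\widehat y\ppa\widehat x$.

\emph{$F(D)$ is spectral.}\quad
(S1) and (S2) now follow from the axioms of $D$.
Our bijection carries a point $p\subseteq D$ to $p^*\subseteq GF(D)$, so Lemmas~\ref{lemm.sober} and~\ref{lemm.points} give (S3) and (S4).
\end{proof}

\begin{corr}[Topological completeness]
\label{corr.top.completeness}
$\mathcal T\vdash s\to t$ if and only if $\den s\subseteq\den t$ in every nominal spectral space whose compact open sets form a replete model of $\mathcal T$.
\end{corr}
\begin{proof}
Soundness is Proposition~\ref{prop.soundness}.
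For completeness the single space $F(D_\Pi)$ suffices, where $\mathcal T$ generates $\Pi$.
Indeed $D_\Pi$ is additive, so we can combine Theorem~\ref{thrm.representation} with Proposition~\ref{prop.truth}.
\end{proof}

\subsection{Morphisms, and the duality}

The morphisms are those of \cite{GG}.

\begin{defn}
A map of termlike $\sigma$-algebras is an equivariant function preserving atoms and substitution.
\begin{itemize}
\item
A \deffont{morphism of models} is an equivariant $f:D\to E$ together with a map $f^\prg:D^\prg\to E^\prg$ of termlike $\sigma$-algebras.
We require $f$ to preserve finite meets and joins, $\forall a$, $\app$, and $\prg b\ppa(-)$, and to satisfy
\[
f(\prg u)=\prg(f^\prg u)\quad\text{and}\quad f(x[a\sm u])=f(x)[a\sm f^\prg u].
\]
\item
A \deffont{morphism of nominal spectral spaces} is an equivariant $g:|T|\to|R|$ together with a map $g^\prg:R^\prg\to T^\prg$ of termlike $\sigma$-algebras.
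We require $g^{-1}$ to preserve open sets, compact open sets, and each $\prg a$, and to commute with $\app$ and $\prg b\ppa(-)$ on compact open sets.
We also require
\begin{equation}
\label{eq.amgis}
g(p)[u\ms a]=g(p[g^\prg u\ms a]).
\end{equation}
\end{itemize}
\end{defn}

\begin{thrm}[Duality]
\label{thrm.duality}
$F$ and $G$ extend to a dual equivalence between additive models and nominal spectral spaces.
\end{thrm}
\begin{proof}
For objects use Lemma~\ref{lemm.G} and Theorem~\ref{thrm.representation}.
On morphisms put $G(g)=(g^{-1},g^\prg)$ and $F(f)=(f^{-1},f^\prg)$.
These respect identities and composition.

\emph{$G(g)$ is a morphism.}\quad
By \eqref{eq.amgis} $g^{-1}$ commutes with substitution.
It commutes with $\prg$ because $\prg u=(\prg a)[a\sm u]$.
To check $\forall a$ at a point $p$, rename so that $a\#p$.
Then $a\#g(p)$, and by Lemma~\ref{lemm.G} membership in either $g^{-1}(\forall a.X)$ or $\forall a.g^{-1}(X)$ means $g(p)\in X$.
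The other conditions are assumed, or hold for all inverse images.

\emph{$F(f)$ is a morphism.}\quad
$f^{-1}$ is equivariant and takes $S$-generic prime filters to $S$-generic prime filters.
Both sides of \eqref{eq.amgis} are $\{x\mid f(x[a\sm u])\in p\}$.
The conditions on inverse images follow from Theorem~\ref{thrm.representation} and the identity $F(f)^{-1}(\widehat x)=\widehat{f(x)}$.
This identity also shows that the isomorphism $D\cong GF(D)$ is natural.

\emph{$T\cong FG(T)$.}\quad
By Lemmas~\ref{lemm.sober} and~\ref{lemm.points}, $p\mapsto p^*$ is an equivariant bijection from $|T|$ to $|FG(T)|$.
It carries $X\in G(T)$ to $\widehat X$.
So by Theorem~\ref{thrm.representation} it matches the compact open sets and their operations, and by (S1) it matches the open sets.
It commutes with the amgis-action, since $X\in p^*[u\ms a]$ and $X\in(p[u\ms a])^*$ both mean $p\in X[a\sm u]$.
Hence it is an isomorphism, and it is natural because $FG(g)(p^*)=g(p)^*$.
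\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sect.conclusions}

Completeness for the nominal lattice semantics can be proved without any duality theory.
The passage from lattices to spaces depends on one further equation, additivity of $\forall$, and persistent predicates satisfy it.

\subsection{Related work}

\subsubsection{The semantics of Gabbay and Gabbay}

The lattices, the spaces, and the statement of completeness are from \cite{GG}, and we know of no other proof of that theorem.
The reading of $\lambda$ as a quantifier applied to a right adjoint of application goes back to the same authors' ternary Kripke models \cite{GG10,GG14}, which have completeness theorems of their own.

Additivity is recorded in \cite[Lemma~11.8.13]{GG} as a special feature of the canonical model there.
We have not reused that model, and one step in its construction would need repair.
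Lemma~11.5.4(1) of \cite{GG} asserts, for its operations on sets of terms, that $q\ppa p\subseteq r$ if and only if $p\subseteq r\app q$.
This fails for the points $q=\varnothing$ and $p=r=\Lambda$.

\subsubsection{Valuations and presheaves}

The ingredients of Definition~\ref{defn.predicate} are familiar.
Functions of a valuation, with substitution by precomposition, make up Halmos's functional polyadic algebras \cite{Halmos} and the functional lambda abstraction algebras of Pigozzi and Salibra \cite{PS}.
Testing a set of terms by applying its members to a fresh variable is the method of Hindley's completeness theorem for type assignment \cite{Hindley}.
Persistence, and the clause for $\ppa$, come from presheaf and Kripke semantics \cite{Scott,MM}.
Lemma~\ref{lemm.one.atom} is the analogue for predicates of describing a presheaf function space by one extra variable; see Hyland \cite[Proposition~2.12]{Hyland}, who credits Lawvere.
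What we add is that this combination satisfies the axioms of \cite{GG} and is additive.

\subsubsection{Stone duality}

Section~\ref{sect.duality} follows the outline of \cite{GG}, and through it Stone's duality for distributive lattices.
Lemma~\ref{lemm.witness} and its uses are standard for ternary relational semantics; see Urquhart \cite{Urquhart}.
The nearest relative of Proposition~\ref{prop.separation} is in Gabbay, Litak, and Petri\c{s}an \cite{GLP}, where the support of a filter is controlled using a quantifier $\new$ that distributes over disjunction.
The usefulness of that distributivity is pointed out in \cite[Remark~6.1.20]{GG}.

\subsection{Future work}

We have not given a duality for non-additive models.
By Proposition~\ref{prop.necessary} that would need a different notion of space.
We also leave open whether Proposition~\ref{prop.other.repair} holds for uncountably many atoms.

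\appendix
\renewcommand*{\thesection}{\Alph{section}}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{More on the printed definitions}

Nothing in Sections~\ref{sect.completeness} and~\ref{sect.duality} depends on this Appendix.

By a \deffont{printed space} we mean one as in \cite[Definition~9.2.9]{GG}.
So points, and the filters in (S4), need not have small support, but each set $p\circ q$ must.
We grant the assertion of \cite{GG} that $G(T)$ is then a model with $\forall a.X=\freshcap aX$, since this is part of the duality claimed there.

\subsection{Additivity is necessary}
\label{subsect.necessary}

\begin{prop}
\label{prop.necessary}
If $T$ is a printed space then $G(T)$ is additive.
\end{prop}
\begin{proof}
Take $X,Y\in G(T)$ and put $W=\forall a.(X\cup Y)$.
For $b\#X,Y$ put $Y_b=(b\ a)\act Y$, so that $W\subseteq(b\ a)\act X\cup Y_b$.
A point of $W$ that is in no $Y_b$ is therefore in $\forall a.X$, by (S3).
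So $\forall a.X$ and the $Y_b$ form a small-supported cover of $W$, and by compactness
\[
W\subseteq(\forall a.X)\cup Y_{b_1}\cup\dots\cup Y_{b_n}.
\]
Each $b_i$ is fresh for every set here except $Y_{b_i}$.
Applying $\forall b_i$ and (M1) replaces $Y_{b_i}$ by $\forall b_i.Y_{b_i}=\forall a.Y$.
Hence $W\subseteq(\forall a.X)\cup(\forall a.Y)$.
The other inclusion is monotonicity.
\end{proof}

\begin{xmpl}
Let $D$ be the free Boolean algebra on $\atoms$, with $D^\prg=D$, with $\prg$ the identity, and with ordinary substitution.
Let $\app$ and $\ppa$ be conjunction and implication.
This is a replete model, in which $\forall a.x=x[a\sm\bot]\wedge x[a\sm\top]$.
We have
\[
\forall a.(a\vee\neg a)=\top\qquad\text{and}\qquad(\forall a.a)\vee(\forall a.\neg a)=\bot .
\]
So $D$ is not isomorphic to any $G(T)$, which refutes \cite[Theorem~9.6.6]{GG}.

The failure can be traced to the prime filter theorem there, Theorem~6.1.23.
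The filter $\{\top\}$ is disjoint from the ideal generated by the atoms.
But a prime filter avoiding that ideal contains every $\neg b$, so (N) would force it to contain $\forall a.\neg a=\bot$.
\end{xmpl}

\subsection{Points without small support}
\label{subsect.unsupported}

In the least reduction theory $ba$ does not reduce to $ca$, since reduction creates no free atoms.
So the next result shows that printed spaces cannot be complete.

\begin{prop}
In every printed space, $\den{ba}\subseteq\den{ca}$.
\end{prop}
\begin{proof}
Suppose not.
Then $\prg b\not\subseteq W$, where $W=\prg a\ppa\den{ca}$.
Split $\atoms\setminus\{a,c\}$ into two sets $B$ and $C$, neither of them small.
Let $H$ be the filter of $G(T)$ generated by $\{\prg d\mid d\in B\}$.
It is closed under $\forall e$ for $e\in C$.
It omits $W$, since substituting $b$ for each $d_i$ in $\prg d_1\cap\dots\cap\prg d_n\subseteq W$ would give $\prg b\subseteq W$.

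By Proposition~\ref{prop.necessary} we can run the proof of Proposition~\ref{prop.separation} with $S=\atoms\setminus C$.
This gives an $S$-generic prime filter containing $H$ and omitting $W$.
Since $C$ is not small, it satisfies (N) as in Lemma~\ref{lemm.points}.
By sobriety it is $p^*$ for some point $p$.

As $p\notin W$, there are $q\in\prg a$ and $r\in p\circ q$ with $r\notin\den{ca}$.
However, $p\circ q\subseteq\den{da}$ for every $d\in B$.
Some such $d$ is fresh for $p\circ q$, so by equivariance $\new d.\ p\circ q\subseteq\den{da}$.
Now (S3) gives $r\in\forall b.\den{ba}\subseteq\den{ca}$, a contradiction.
\end{proof}

Thus we must either restrict sobriety to small-supported filters, as in Definition~\ref{defn.spectral}, or let $p\circ q$ be an arbitrary set of points.
The second choice also gives completeness, by the usual Henkin argument for constant domains (compare \cite{Gornemann}):

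\begin{prop}
\label{prop.other.repair}
Suppose $\atoms$ is countable.
Then Theorem~\ref{thrm.representation} and Corollary~\ref{corr.top.completeness} hold for printed spaces with the support condition on $p\circ q$ removed.
\end{prop}
\begin{proof}
Take as points of $F(D)$ all prime filters satisfying (N), whatever their support.
Sobriety then follows as in Lemma~\ref{lemm.sober}.
The old points are among the new ones, so Proposition~\ref{prop.separation} and Lemma~\ref{lemm.witness} remain available.
The proof of Theorem~\ref{thrm.representation} relied on a given point $p$ being generic in just two further places: to show that $p[u\ms a]$ is a point, and to extend $H=\{z\mid y\ppa z\in p\}$ to a point omitting $x$.

Both $p[u\ms a]$ and $H$ inherit (N) from $p$.
To see this, rename the quantified atom to be fresh for $a$, $u$, and $y$.
Swapping it with a fresh atom then commutes with $[a\sm u]$ and with $y\ppa(-)$, and we finish by (M3) and Lemma~\ref{lemm.basic}(4) respectively.

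To extend $H$, list $\atoms\times D$ as $(a_n,z_n)_{n\in\mathbb N}$ with each pair occurring infinitely often.
Build a chain $x=w_0\leq w_1\leq\cdots$ outside $H$ as follows.
If $w_n\vee\forall a_n.z_n\in H$, put $w_{n+1}=w_n$.
Otherwise, (M1) and (N) give infinitely many $b$ with $w_n\vee(b\ a_n)\act z_n\notin H$.
Choose such a $b$ not used before, and let that element be $w_{n+1}$.

Let $r\supseteq H$ be a prime filter omitting every $w_n$.
If $\forall a.z\notin r$ then the second case applied at every occurrence of $(a,z)$, so $(b\ a)\act z\notin r$ for infinitely many $b$.
Thus $r$ satisfies (N), and it omits $x$.
\end{proof}

\end{document}
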